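# A strong invariance principle under the Breuer–Major conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a square-integrable function of Hermite rank at least $d$, and let $(X_k)$ be a stationary Gaussian sequence with correlations in $\ell^d$. Under these hypotheses alone we prove that $\sum_{k\le n}f(X_k)$ is almost surely within $o(\sqrt n)$ of a sum of independent Gaussian variables. Both $X_k$ and $f$ may be vector valued. Strassen's invariance principle, the law of the iterated logarithm and the functional almost sure central limit theorem therefore hold under exactly the hypotheses of the Breuer–Major theorem. We also obtain polynomial rates without any smoothness of $f$, and a strong approximation in the critical case.

## 1. Introduction

Let $(X_k)_{k\in\mathbb Z}$ be a centered stationary Gaussian sequence in $\mathbb R^\nu$ whose marginal $\gamma$ is standard Gaussian. Put $\rho(h)=\|E X_0X_h^{\mathsf T}\|$, where matrices carry the operator norm. A function has *rank at least $d$*, $d\ge1$, if it is orthogonal in $L^2(\gamma)$ to all polynomials of degree less than $d$. The Breuer–Major conditions are

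$$f\in L^2(\gamma;\mathbb R^\mu)\text{ has rank at least }d,\qquad \sum_{h\in\mathbb Z}\rho(h)^d<\infty. \tag{BM}$$

Write $S_I(g)=\sum_{k\in I}g(X_k)$ and $S_n=S_{[1,n]}(f)$. Under (BM), $S_n/\sqrt n$ converges in law to $N(0,\Sigma)$, where $\Sigma=\sum_hEf(X_0)f(X_h)^{\mathsf T}$ (Breuer–Major [7]; Arcones [1] for vectors). The question here is whether the *paths* of $S_n$ behave like those of a Gaussian random walk.

### Previous results

*Almost sure central limit theorem (ASCLT).* Bercu, Nourdin and Taqqu [6] proved it for Hermite polynomials of fractional Gaussian noise whenever the limit is Gaussian. Azmoodeh and Nourdin [3] settled the non-Gaussian case. Maini, Rossi and Zheng [13] allow $f\in L^2$, for continuous fields, but assume polynomial decay of the covariance and a rate of decay for certain contractions.

*Law of the iterated logarithm (LIL).* Ho [10] gave upper bounds under conditions on the covariance and the Hermite coefficients. Arcones [2] obtained exact laws using moving-average representations; see the account in [4, §1.2]. For $d\ge3$, (BM) allows singular spectral measures, for which no such representation exists. Azmoodeh, Peccati and Poly [4] gave a criterion requiring logarithmic rates, and proved the LIL for critical Hermite variations.

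*Weak invariance principle.* Nourdin and Nualart [18] proved it for $f\in L^p$ with $p>2$. Following [16], Milesis and Zheng [17] and Ben Hariz [5] proved it in 2026 under (BM) alone, for scalar sequences. Weak convergence implies neither the LIL nor the ASCLT.

*Independent summands.* With finite variance, Strassen [20] approximated $S_n$ by Brownian motion within $o(\sqrt{n\log\log n})$. Major showed that this rate is optimal [14], but that $o(\sqrt n)$ is attainable if the Gaussian increments may have varying variances [15]. Einmahl [8] treated vectors.

### New results

We prove that Major's theorem holds under (BM). All approximating variables are defined on an extension of the probability space.

**Theorem 1.** *Assume (BM). There are independent centered Gaussian vectors $Y_k$ with $\operatorname{Cov}Y_k\to\Sigma$ such that*
$$S_n-\sum_{k=1}^nY_k=o(\sqrt n)\quad\text{almost surely.}$$

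Let $s_n\in C([0,1];\mathbb R^\mu)$ be the polygonal path with $s_n(k/n)=S_k/\sqrt n$.

**Corollary 2.** *Assume (BM).*

(a) *There is a Brownian motion $W$ with covariance $\Sigma$ such that $S_n-W(n)=o(\sqrt{n\log\log n})$ a.s. Hence Strassen's functional LIL holds. In particular, for real $f$,*
$$\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n\log\log n}}=\sqrt\Sigma\quad\text{a.s.}$$

(b) *The paths $s_n$ converge in law to $W|_{[0,1]}$. Almost surely, $\frac1{\log n}\sum_{k\le n}\frac1k\delta_{s_k}$ converges weakly to the law of $W|_{[0,1]}$.*

To my knowledge, even the ordinary LIL and ASCLT were not known under (BM) for general $d$.

**Theorem 3.** *Assume (BM), and also $f\in L^{2+\kappa}(\gamma)$ and $\sum_h|h|^\kappa\rho(h)^d<\infty$ for some $\kappa>0$. Then one can achieve $S_n-W(n)=O(n^{1/2-\lambda})$ a.s., for some $\lambda>0$.*

**Theorem 4 (critical case).** *Let $\nu=\mu=1$ and $(EX_0X_h)^d=c|h|^{-1}+O(|h|^{-1-\kappa})$ with $c,\kappa>0$. Let $f=\sum_{q\ge d}c_qH_q\in L^2(\gamma)$, where $H_q$ are the monic Hermite polynomials and $c_d\neq0$. Put $\sigma^2=2c\,d!\,c_d^2$. There is a standard Brownian motion $W$ with*
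$$S_n=\sigma W(n\log n)+O\big(\sqrt n\,(\log n)^{1/2-1/400}\big)\quad\text{a.s.}$$

This covers fractional Gaussian noise with Hurst index $1-1/(2d)$, $d\ge2$. It contains the critical ASCLT of [6] and the critical LIL of [4], for all square-integrable $f$ of rank $d$.

**Proposition 5 (sharpness).**

(a) *If $\rho\in\ell^d$ and a Borel function $f$ satisfies the conclusion of Theorem 1 for some $\Sigma$, then $f\in L^2(\gamma)$.*

(b) *If $\nu=1$, $d$ is even and $f=H_d$ satisfies that conclusion, then $\rho\in\ell^d$.*

(c) *No bound $O(u_n)$ with a fixed sequence $u_n=o(\sqrt n)$ can replace $o(\sqrt n)$ in Theorem 1.*

### Method

We realize the whole sequence $(X_k)$ as the value at time 1 of a family of correlated Brownian motions. Every block sum is then the terminal value of a continuous martingale. Section 2 couples infinitely many such terminal values with independent Gaussian vectors, provided the matrix of brackets is close to a deterministic block-diagonal matrix. Section 6 estimates the brackets using only $L^p$ norms of truncations of $f$. Condition (BM) gives no rate of convergence, but the errors are summable over dyadic scales, and that suffices.

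Martingale embeddings were used for Gaussian approximation of independent sums in [9], and completing a bracket to a constant is a classical device. Diagram expansions for non-polynomial functions go back to Taqqu [21]. Rank-preserving truncation is used in [17], where it is credited to Ben Hariz and Bouzebda. Chaining with level-dependent truncation is as in [19].

## 2. A coupling theorem

By Itô's representation theorem, the following criterion can be tested on any sequence of centered square-integrable Wiener functionals. No Malliavin differentiability is needed.

**Theorem 6.** *Let $M^1,M^2,\dots$ be continuous $\mathbb R^\mu$-valued martingales on $[0,1]$, starting from $0$, in one filtration satisfying the usual conditions. Let $\Gamma_{il}$ be the matrix bracket $\langle M^i,M^l\rangle_1$. Let $V_i$ be deterministic positive semidefinite matrices and let $\tau_i,\lambda_i>0$. Suppose that $\sum_i e^{-\lambda_i^2/(4\mu\tau_i)}<\infty$ and that, almost surely,*
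$$\sum_l\|\Gamma_{il}-\mathbf 1_{i=l}V_i\|\le\tau_i\quad\text{for all large }i. \tag{1}$$
*Then there are independent $G_i\sim N(0,V_i+\tau_i\mathrm{Id})$ such that, almost surely, $|M^i_1-G_i|\le\lambda_i$ for all large $i$.*

**Proof.** Let $\mathsf P$ be the law of $(M_1^i)_i$ and $\mathsf Q$ the desired product law of $(G_i)_i$. It suffices to find a coupling of $\mathsf P$ and $\mathsf Q$ carried by
$$\mathcal E=\{(x,y):|x_i-y_i|\le\lambda_i\text{ for all large }i\}.$$

*Step 1: probability close to one.* Fix $s\le s'$. Put $M=(M^i)_{s\le i\le s'}$ and $A=\operatorname{diag}(V_i+\tau_i\mathrm{Id})_{s\le i\le s'}$. With $\preceq$ the semidefinite order and $Z$ an independent standard Gaussian vector, define
$$T=1\wedge\inf\{t:\langle M\rangle_t\not\preceq A\},\qquad G=M_T+(A-\langle M\rangle_T)^{1/2}Z.$$
The martingale $\exp(\mathrm i\,\xi\cdot M_{t\wedge T}+\frac12\xi\cdot\langle M\rangle_{t\wedge T}\xi)$ is bounded. Hence $Ee^{\mathrm i\xi\cdot G}=e^{-\xi\cdot A\xi/2}$, that is, $G\sim N(0,A)$.

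Let $\Omega_s$ be the event that the inequality in (1) holds for all $i\ge s$. On $\Omega_s$, using $\|\Gamma_{il}\|=\|\Gamma_{li}\|$ and $2|\xi_i||\xi_l|\le|\xi_i|^2+|\xi_l|^2$, we get
$$0\preceq A-\langle M\rangle_1\preceq\operatorname{diag}(2\tau_i\mathrm{Id}).$$
The bracket increases in the order $\preceq$, so $T=1$ on $\Omega_s$. A conditional Gaussian tail bound now shows that $|M^i_1-G_i|\le\lambda_i$ for all $s\le i\le s'$, outside an event of probability at most
$$\eta_s=P(\Omega_s^c)+2\mu\sum_{i\ge s}e^{-\lambda_i^2/(4\mu\tau_i)}.$$
Sample the remaining $G_i$ independently and let $s'\to\infty$. The couplings of $\mathsf P$ and $\mathsf Q$ form a weakly compact set, and the constraints are closed. So some coupling gives $\mathcal E$ mass at least $1-\eta_s$, and $\eta_s\to0$.

*Step 2: probability one.* Call a measure *admissible* if it is carried by $\mathcal E$ and its marginals are at most $\mathsf P$ and $\mathsf Q$. Starting from zero, repeatedly add a measure that preserves admissibility and has at least half the supremum of the possible masses. The sum $\pi$ is admissible, and no nonzero measure can be added to it.

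Suppose that the unused parts $\mathsf P'$ and $\mathsf Q'=\phi'\mathsf Q$ of the marginals have mass $c>0$. By Step 1, take a coupling $\varpi$ with $\varpi(\mathcal E)>1-c$. The measure
$$\mathbf 1_{\mathcal E}(x,y)\,\frac{d\mathsf P'}{d\mathsf P}(x)\,\varpi(dx,dy)$$
is nonzero. Its first marginal is at most $\mathsf P'$, and its second is $\phi\mathsf Q$ with $0\le\phi\le1$.

Resample $y_1,\dots,y_s$ independently from their laws under $\mathsf Q$, and then multiply by $\phi'(y)$. The resulting measure is still carried by $\mathcal E$, and its first marginal is at most $\mathsf P'$. Its second marginal is $\phi_s\phi'\mathsf Q\le\mathsf Q'$, where $\phi_s=E_{\mathsf Q}[\phi\mid y_i,\,i>s]$. By reverse martingale convergence and Kolmogorov's zero–one law, its mass tends to $c\int\phi\,d\mathsf Q>0$. For large $s$ it is therefore a nonzero measure that can be added to $\pi$, a contradiction. ∎

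## 3. Gaussian preliminaries

Through Section 7 we assume (BM) and normalize $\|f\|_2\le1$. Constants $C$ may depend on $d$, $f$, the law of $X$ and fixed moment exponents. Put
$$\delta=\frac1{4d},\qquad r=\frac1{1-\delta}.$$
By Hölder's inequality, for finite $A\subset\mathbb Z$ and $0\le s\le d$,
$$\sum_{h\in A}\rho(h)^s\le C|A|^{1-s/d}. \tag{2}$$

Let $\Pi_q$ be the projection on the $q$th Wiener chaos; see [11] for background. For square-integrable $F$ with values in a Hilbert space,
$$\|\Pi_qF\|_2\le\delta^{-q/2}\|F\|_r,\qquad \|F\|_r\le\|F\|_1^{1-2\delta}\|F\|_2^{2\delta}. \tag{3}$$
Indeed, the Ornstein–Uhlenbeck operator $\mathcal T=\sum_q\delta^{q/2}\Pi_q$ satisfies $|\mathcal TF|\le\mathcal T|F|$, and by Nelson's theorem it is a contraction from $L^{1+\delta}$ to $L^2$. The second bound is Hölder's inequality.

For closed subspaces $\mathcal H,\mathcal H'$ of a Gaussian space, let $\rho(\mathcal H,\mathcal H')$ be the supremum of the correlations between their elements. If $F,F'$ are measurable with respect to $\mathcal H,\mathcal H'$, then
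$$|E[\Pi_qF\,\Pi_qF']|\le\rho(\mathcal H,\mathcal H')^q\|\Pi_qF\|_2\|\Pi_qF'\|_2. \tag{4}$$
Thus $\|S_I(g)\|_2^2\le C|I|\,\|g\|_2^2$ when $g$ has rank at least $d$. Choose $K_0$ with $\rho(h)\le\delta/2$ for $|h|\ge K_0$. By (3) and (4), for $|k-l|\ge K_0$,
$$|\operatorname{Cov}(\mathbf 1_A(X_k),\mathbf 1_{A'}(X_l))|\le C\rho(k-l)\big(\gamma(A)\gamma(A')\big)^{1-\delta}. \tag{5}$$

A *multigraph* on $\{1,\dots,s\}$ is a family $e=(e_{ab})_{a<b}$ of edge multiplicities, without loops. Its degrees are denoted $q_a$.

**Lemma 7.** *Let $F_1,\dots,F_s$ be real variables with all moments finite, $F_a$ being $\mathcal H_a$-measurable. Put $\rho_{ab}=\rho(\mathcal H_a,\mathcal H_b)$, and assume $s\rho_{ab}<1$ for $a\ne b$. Then*
$$E\prod_aF_a=\sum_eD(e),\qquad |D(e)|\le\prod_a\|\Pi_{q_a}F_a\|_2\prod_{a<b}(s\rho_{ab})^{e_{ab}}.$$
*If the vertices are split into two sets, the terms with no edge between the sets sum to the product of the two corresponding expectations. If all the chaos expansions are finite, no assumption on $\rho_{ab}$ is needed.*

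**Proof.** Suppose first that the expansions are finite, with symmetric kernels $f_{a,q}$, so that $\|\Pi_qF_a\|_2=\sqrt{q!}\,\|f_{a,q}\|$. By Wick's formula, $D(e)$ is $\prod q_a!/\prod e_{ab}!$ times the contraction of the kernels $f_{a,q_a}$ along the edges of $e$.

For each edge $ab$ with $a<b$, project the corresponding argument of $f_{a,q_a}$ on $\mathcal H_b$. This leaves the contraction unchanged and multiplies the norm of that kernel by at most $\rho_{ab}$. Repeated use of Cauchy–Schwarz then bounds the contraction by $\prod\|f_{a,q_a}\|\prod\rho_{ab}^{e_{ab}}$. The multinomial bound $q_a!/\prod_be_{ab}!\le s^{q_a}$ gives the estimate. The formula for $D(e)$ factorizes over connected components, which gives the assertion about splitting.

In general, approximate each $F_a$ in $L^{2s}$ by polynomials in elements of $\mathcal H_a$, and use dominated convergence in the series. ∎

## 4. A maximal inequality

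Put $f^{[N]}=f\mathbf 1_{|f|\le\sqrt N}$.

**Lemma 8.** *For every even $p\ge4$ and every power of two $N$,*
$$\Big\|\max_{t\le N}|S_{[1,t]}(f^{[N]})|\Big\|_p\le C\sqrt N.$$

**Proof.** *Step 1: moments.* Let $x$ be either a coordinate of $N^{-1/2}f^{[N]}$ or the function $N^{-1}|f^{[N]}|^2$. We claim that
$$\|S_{[1,N]}(x)\|_p\le C. \tag{6}$$
Every positive integer power $y$ of $x$ satisfies $\|y\|_2\le N^{-1/2}$. It also satisfies $\|y\|_1\le N^{-1}$, unless $y$ is itself a coordinate of $N^{-1/2}f^{[N]}$. In that case the corresponding coordinate of $N^{-1/2}(f^{[N]}-f)$ satisfies both bounds, and it has the same chaos components as $y$ in orders below $d$. So (3) gives $\|\Pi_qy\|_2\le CN^{-1+\delta}$ for $1\le q<d$, while $|Ey|\le N^{-1}$. In all cases,
$$\|\Pi_qy\|_2\le CN^{-1+\min(q,d)/(2d)}\qquad(q\ge0). \tag{7}$$

Choose $K_1$ with $p\rho(h)\le1/2$ for $|h|\ge K_1$. It suffices to bound the sum over one residue class modulo $K_1$. Expand its $p$th moment and group equal indices. This gives finitely many sums of $E\prod_{a\le s}y_a(X_{k_a})$ over distinct $k_1,\dots,k_s$, where $s\le p$ and the $y_a$ are powers of $x$. Apply Lemma 7 and (7), summing geometrically over multiplicities larger than $d$. We are left with finitely many expressions
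$$\prod_aN^{-1+t_a/d}\sum_{k_1,\dots,k_s\in[1,N]}\ \prod_{a<b}\rho(k_a-k_b)^{e_{ab}},\qquad t_a=\tfrac12\min(q_a,d). \tag{8}$$

For $s=1$ this is bounded. For $s\ge2$, order the pairs $\{a,b\}$ by the value of $\rho(k_a-k_b)$, breaking ties in a fixed way. Let $\{a,a^*\}$ be the highest pair containing $a$. The product of correlations in (8) is at most $\prod_a\rho(k_a-k_{a^*})^{t_a}$.

Every cycle of the map $a\mapsto a^*$ has length two, and there are finitely many such maps. Fix one, and sum over the indices using (2), leaves first. A vertex outside the cycles contributes $CN^{1-t_a/d}$. A cycle $\{a,b\}$ contributes $CN^{2-(t_a+t_b)/d}$, because $t_a+t_b\le d$. Hence (8) is bounded, which proves (6).

*Step 2: chaining.* Below, $L$ and $L'$ are powers of two. Split $[1,t]$ into consecutive dyadic intervals $I_L$ of strictly decreasing lengths $L$. On $I_L$ write
$$f^{[N]}=f^{[L]}+\sum_{L<L'\le N}\big(f^{[L']}-f^{[L'/2]}\big),$$
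and note that $|f^{[L']}-f^{[L'/2]}|\le(2/L')^{1/2}|f^{[L']}|^2$. The intervals $I_L$ with $L<L'$ lie in a single dyadic interval of length $L'$. So the maximum in the lemma is at most
$$\sum_{L\le N}\Big(\max_I|S_I(f^{[L]})|+(2/L)^{1/2}\max_IS_I(|f^{[L]}|^2)\Big),$$
where $I$ ranges over the $N/L$ dyadic intervals of length $L$. By (6) and stationarity, the $L^p$ norm is at most $C\sum_L(N/L)^{1/p}\sqrt L\le C\sqrt N$. ∎

## 5. Blocks, truncation and martingales

Let $\psi(x)=\min(x,x^3)$. For $j\ge0$ put
$$a_j=2^j\int\psi(2^{-j/2}|f|)\,d\gamma,\qquad b_j=\mathbf 1_{j=0}+\sum_{2^{j-1}<|h|\le2^j}\rho(h)^d.$$
Both sequences are summable; for the first, use $\sum_j\min(2^{j/2}y,2^{-j/2}y^3)\le Cy^2$. With $\beta=1/(40d)$ define
$$\varepsilon_j=\sum_{i\ge0}2^{-\beta|i-j|}(a_i+b_i).$$
Then
$$\sum_j\varepsilon_j<\infty,\qquad a_j+b_j\le\varepsilon_j,\qquad 2^{-\beta j}\le\varepsilon_j,\qquad\varepsilon_i\le2^{\beta|i-j|}\varepsilon_j. \tag{9}$$
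For $0<s\le d-\frac14$ we have $1-s/d>\beta$. Hölder's inequality on dyadic shells therefore improves (2) to
$$\sum_{|h|\le2^{j+1}}\rho(h)^s\le C\sum_{i\le j+1}2^{i(1-s/d)}b_i^{s/d}\le C\,2^{j(1-s/d)}\varepsilon_j^{s/d}. \tag{10}$$

Choose $j_0$ with $\varepsilon_j\le1$ for all $j\ge j_0$, and consider only these $j$. Let $m_j$ be the power of two with
$$m_j\le\varepsilon_j^{-1/100}<2m_j.$$
Thus $\sum_jm_j^{-100}<\infty$. Divide the integer interval $D_j=(2^j,2^{j+1}]$ into a family $\mathcal B_j$ of $m_j$ consecutive *blocks* of length $N_j=2^j/m_j$.

Truncate at the level $\ell_j=\varepsilon_j^{1/6}2^{j/2}\le\sqrt{N_j}$, and write
$$f\mathbf 1_{|f|\le\ell_j}=g_j+w_j,\qquad w_j=-\sum_{q<d}\Pi_q(f\mathbf 1_{|f|>\ell_j}).$$
Then $g_j$ has rank at least $d$. With $n=2^j$, the definition of $a_j$ gives
$$\gamma(|f|>\ell_j)\le\varepsilon_j^{1/2}n^{-1},\qquad\|f\mathbf 1_{|f|>\ell_j}\|_1\le\varepsilon_j^{2/3}n^{-1/2},\qquad \|w_j\|_2\le Cn^{-1/2+\delta}. \tag{11}$$
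The third bound follows from the second and (3). All $L^s$ norms are equivalent on polynomials of degree less than $d$, and $\int|f|^4\mathbf 1_{|f|\le\ell_j}d\gamma\le\ell_j\sqrt n\,a_j$. Hence
$$\|g_j\|_s\le Cn^{1/2-1/s}\quad(s\ge2),\qquad\|g_j\|_4^4\le Cn\,\varepsilon_j^{7/6}. \tag{12}$$

Expand $X$ in an orthonormal basis of its Gaussian space, and replace the basis elements by independent Brownian motions. This produces standard $\mathbb R^\nu$-valued Brownian motions $B_k$ in a common filtration, with
$$EB_k(s)B_l(t)^{\mathsf T}=(s\wedge t)\,EX_kX_l^{\mathsf T}.$$
Since only the law of $X$ matters, we may assume $X_k=B_k(1)$.

Put $u_j(t,x)=\int g_j(x+\sqrt{1-t}\,z)\gamma(dz)$, which is smooth for $t<1$. For $k\in D_j$, Itô's formula gives
$$g_j(X_k)=\int_0^1\nabla u_j(t,B_k(t))\,dB_k(t).$$
Let $v_k(t)$ be any fixed entry of this matrix integrand, and let $|v_k|$ be its norm in $L^2([0,1],dt)$. We use two facts:
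$$\Pi_qv_k(t)=0\quad(q<d-1),\qquad\big\||v_k|\big\|_s\le C\|g_j\|_s\quad(s\ge2). \tag{13}$$
The first holds because the integrand of a Hermite polynomial of degree $q$ lies in chaos $q-1$. The second is the Burkholder–Davis–Gundy inequality combined with Doob's inequality.

For $I\in\mathcal B_j$, let $M^I$ be the continuous martingale with terminal value $2^{-j/2}S_I(g_j)$. Put $\Gamma_{IJ}=\langle M^I,M^J\rangle_1$ and $V_I=E\Gamma_{II}$.

## 6. The bracket estimate

**Lemma 9.** *Let $e$ be a connected multigraph on four vertices with all degrees at least $d$. Give the six pairs of vertices weights $x_{ab}\in[0,1]$. Some spanning tree of the complete graph has weights $x\ge y\ge z$ satisfying*
$$\prod x_{ab}^{e_{ab}}\le x^{d-1/4}y^{d-1/4}z^{1/2}.$$
*If $e$ has more than $2d$ edges, the product is at most $x^dy^dz$.*

**Proof.** Start with four singleton classes. Three times, select the heaviest pair joining two different classes and merge those classes. The selected pairs form a spanning tree with weights $x\ge y\ge z$. If $z=0$, the product vanishes by connectedness. Otherwise let $E_c$ be the number of edges of $e$ joining different classes at the stage when there are $c$ classes. The product is at most
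$$x^{E_4}(y/x)^{E_3}(z/y)^{E_2}.$$
We have $E_4\ge2d$, and $E_2\ge1$ by connectedness. At the stage with three classes, two of them are singletons, each of degree at least $d$. If $E_3\le d$, every edge meeting these two vertices would join them to each other, contradicting connectedness. So $E_3\ge d+1$. Replacing $(E_4,E_3,E_2)$ by $(2d,d+\frac14,\frac12)$, or by $(2d+1,d+1,1)$, gives the two bounds. ∎

**Proposition 10.** *For $I\in\mathcal B_j$ and $J\in\mathcal B_i$ with $i\le j$,*
$$E\|\Gamma_{IJ}-\mathbf 1_{I=J}V_I\|^2\le C\,\varepsilon_j^{7/6}\,2^{-(j-i)/(16d)}. \tag{14}$$

**Proof.** Put $n=2^j$ and $n'=2^i$.

*The mean.* If $I\ne J$, the number of pairs in $I\times J$ with difference $h$ is at most $\min(|h|,n')\le|h|^{1/4}n'^{3/4}$. By (4) and (9),
$$\|E\Gamma_{IJ}\|\le\frac{Cn'^{3/4}}{\sqrt{nn'}}\sum_{|h|\le2n}|h|^{1/4}\rho(h)^d\le C\varepsilon_j(n'/n)^{1/4}. \tag{15}$$

*Reduction of the variance.* Each entry of $\Gamma_{IJ}$ is a sum of $\nu^2$ terms of the form
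$$\frac1{\sqrt{nn'}}\sum_{k\in I,\,l\in J}\omega_{kl}\int_0^1v_k(t)v'_l(t)\,dt,\qquad|\omega_{kl}|\le\rho(k-l),$$
where $\omega_{kl}$ is deterministic and $v_k,v'_l$ are entries as in (13). Take $k_1,k_3\in I$ and $k_2,k_4\in J$. Call the corresponding integrands $v_1,\dots,v_4$, and put $A_{12}=\int v_1v_2\,dt$ and $A_{34}=\int v_3v_4\,dt$. It remains to bound
$$\frac1{nn'}\sum_{k_1,\dots,k_4}\rho(k_1-k_2)\rho(k_3-k_4)\,|\operatorname{Cov}(A_{12},A_{34})| \tag{16}$$
by the right side of (14). By (4), (12) and (13),
$$|EA_{12}\,EA_{34}|\le C\rho(k_1-k_2)^{d-1}\rho(k_3-k_4)^{d-1}. \tag{17}$$

*Clusters.* For $U\subset\{1,2,3,4\}$ let $\mathcal H_U$ be the span of the coordinates of $X_{k_a}$, $a\in U$. Write $\rho_{UU'}=\rho(\mathcal H_U,\mathcal H_{U'})$. We claim that there is a constant $K$ such that every quadruple admits a partition of $\{1,2,3,4\}$ into *clusters* with two properties. Within a cluster, $|k_a-k_b|\le K$. For distinct clusters,
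$$\rho_{UU'}\le\min\Big(\frac\delta8,\ K\max_{a\in U,\,b\in U'}\rho(k_a-k_b)\Big). \tag{18}$$

To see this, note that up to translation there are finitely many sets of integers of diameter at most $\Delta$. For such a set, every unit vector of $\mathcal H_U$ is a combination of the coordinates with coefficients bounded in terms of $\Delta$. This holds even if the coordinates are linearly dependent. So $\rho_{UU'}\le C(\Delta)\max\rho(k_a-k_b)$ for two such sets. Now start from singletons, and merge two classes whenever $\rho_{UU'}>\delta/8$. Since $\rho(h)\to0$, the merged class has diameter bounded in terms of the previous bound $\Delta$. There are at most three merges, which proves the claim.

*Expansion over clusters.* The Gaussian space of the paths $B_{k_a}$, $a\in U$, is $L^2[0,1]\otimes\mathcal H_U$. These spaces have the same maximal correlations $\rho_{UU'}$. We have
$$A_{12}A_{34}=\iint v_1(s)v_2(s)v_3(t)v_4(t)\,ds\,dt.$$
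Let $F_U$ be the product of the factors belonging to $U$, with $s$ integrated out if $\{1,2\}\subset U$ and $t$ integrated out if $\{3,4\}\subset U$. As a function of its remaining time variables, $F_U$ has $L^2$ norm at most $\prod_{a\in U}|v_a|$.

Apply Lemma 7 to the $F_U$ at fixed times. Each remaining time variable occurs in exactly two factors, so we may integrate it by Cauchy–Schwarz. Then apply the Hilbert-valued inequality (3). This gives $E[A_{12}A_{34}]=\sum_eD(e)$, summed over multigraphs on the set of clusters, with
$$|D(e)|\le\prod_U\Big\|\prod_{a\in U}|v_a|\Big\|_r\ \prod_{\{U,U'\}}\Big(\frac{4\rho_{UU'}}\delta\Big)^{e_{UU'}}. \tag{19}$$
Here $4\rho_{UU'}/\delta\le1/2$. By (13), $D(e)=0$ if a singleton cluster has degree less than $d-1$. By Hölder's inequality, (12) and (13),
$$\Big\|\prod_{a\in U}|v_a|\Big\|_r\le C,\quad Cn^\delta,\quad Cn^{1/2+\delta}\qquad\text{for }|U|=1,2,3\text{ respectively.} \tag{20}$$
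We split (16) according to the size of the largest cluster.

*Size four.* There are at most $Cn'$ such quadruples, and each covariance is at most $C\|g_j\|_4^2\|g_i\|_4^2$. By (12) and (9), their contribution to (16) is at most
$$C(n'/n)^{1/2}(\varepsilon_i\varepsilon_j)^{7/12}\le C\varepsilon_j^{7/6}(n'/n)^{1/4}.$$

*Size three.* Let $a$ be the singleton and put $\rho_*=\max_{b\ne a}\rho(k_a-k_b)$. By (17)–(20), the covariance is at most $Cn^{1/2+\delta}\rho_*^{d-1}$. The weights in (16) supply one more factor $\rho_*$. The large cluster contains an index in $J$, so it can be placed in at most $Cn'$ ways, and $\sum_{k_a}\rho_*^d\le C$. The contribution is at most $Cn^{-1/2+\delta}$.

*Size at most two.* Put $\bar\rho(h)=\max(\rho(h),\mathbf 1_{|h|\le K})$, which also satisfies (2). Sum (19) geometrically over multiplicities exceeding $2d+1$, and use (18) to attach each edge to individual vertices. Add the edges $12$ and $34$ coming from the weights in (16). Inside each two-point cluster add $2d+1$ parallel edges, which costs nothing because $\bar\rho=1$ there.

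In this way the summand of (16) is bounded by a bounded number of terms
$$Cn^{2\delta}\prod_{a<b}\bar\rho(k_a-k_b)^{e_{ab}}, \tag{21}$$
where $e$ ranges over a fixed finite family of multigraphs on $\{1,2,3,4\}$ with all degrees at least $d$. Only connected multigraphs are needed, for the following reasons.

- If no cluster meets both $\{1,2\}$ and $\{3,4\}$, subtracting $EA_{12}EA_{34}$ removes exactly the terms with no edge between these two sets.
- If some cluster meets both sets, its internal edges connect them. We then bound $EA_{12}EA_{34}$ separately by (17). With the same added edges, this is another connected term of the form (21).

Apply Lemma 9. For each of the finitely many spanning trees, take vertex 2 as the root, which has at most $n'$ positions, and sum over the other indices, leaves first.

If $e$ has more than $2d$ edges, the tree exponents are $d,d,1$. By (2), the contribution to (16) is at most
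$$C(nn')^{-1}n^{2\delta}\,n'\,n^{1-1/d}=Cn^{-1/(2d)}.$$

If $e$ has exactly $2d$ edges, all clusters are singletons. Then (21) holds without the factor $n^{2\delta}$ and with $\rho$ in place of $\bar\rho$. The three tree exponents are at most $d-\frac14$ and add up to $2d$. Using (10) three times bounds the sum by $Cn'n\,\varepsilon_j^2$. Alternatively, use (2) three times and recall that $k_4$ takes at most $n'$ values. This bounds the sum by
$$Cn'n\,(n'/n)^{1/(4d)}. \tag{22}$$
A weighted geometric mean of the two bounds shows that the contribution is at most $C\varepsilon_j^{3/2}(n'/n)^{1/(16d)}$.

Finally, $n^{-1/2+\delta}$ and $n^{-1/(2d)}$ are both at most $n^{-1/(4d)}$. By (9), this is at most $\varepsilon_j^5(n'/n)^{1/(8d)}$. Every contribution therefore satisfies (14). ∎

## 7. Proof of Theorem 1

Put
$$R_j=\sum_{I\in\mathcal B_j}\sum_J\|\Gamma_{IJ}-\mathbf 1_{I=J}V_I\|,$$
where $J$ ranges over the blocks of all scales. By (14), (9) and $\beta<1/(32d)$,
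$$\|R_j\|_2\le C\sum_im_im_j\,\varepsilon_{\max(i,j)}^{7/12}\,2^{-|i-j|/(32d)}\le Cm_j^2\varepsilon_j^{7/12}.$$
Thus $P(R_j>m_j^{-4})\le Cm_j^{12}\varepsilon_j^{7/6}\le C\varepsilon_j$, which is summable.

Apply Theorem 6 with $\tau_I=m_j^{-4}$ and $\lambda_I=m_j^{-3/2}$ for $I\in\mathcal B_j$. Condition (1) holds by Borel–Cantelli, and $\sum_jm_je^{-m_j/(4\mu)}<\infty$. We obtain independent Gaussian vectors $G_I$. The covariance of $2^{j/2}G_I$ is $N_j\Sigma_j$, where
$$\Sigma_j=N_j^{-1}\operatorname{Cov}S_{[1,N_j]}(g_j)+m_j^{-3}\mathrm{Id}.$$
By sampling conditionally on the block sums, construct independent $Y_k\sim N(0,\Sigma_j)$, $k\in D_j$, with $\sum_{k\in I}Y_k=2^{j/2}G_I$. Put $Y_k=0$ for $k\le2^{j_0}$.

The function $f-g_j$ has rank at least $d$ and is an orthogonal projection of $f\mathbf 1_{|f|>\ell_j}$. Also $\ell_j\ge2^{j/4}$ and $N_j\ge2^{j/2}$. So (4) gives
$$\|\Sigma_j-\Sigma\|\le C\|f\mathbf 1_{|f|>\ell_j}\|_2+C\sum_h\min\Big(1,\frac{|h|}{N_j}\Big)\rho(h)^d+m_j^{-3}\longrightarrow0. \tag{23}$$

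Write $n=2^j$, $m=m_j$ and $f_j^*=\max_{k\in D_j}|f(X_k)|$. Almost surely, the following four statements hold for all large $j$.

**(i)** *We have $\sum_{I\in\mathcal B_j}|S_I(g_j)-\sum_{k\in I}Y_k|\le\sqrt n\,m^{-1/2}$.* This follows from the conclusion of Theorem 6.

**(ii)** *We have $\sum_{I\in\mathcal B_j}|S_I(w_j)|\le2\sqrt n/m$.* By (11), the means contribute at most $\varepsilon_j^{2/3}\sqrt n\le\sqrt n/m$. By (2), (4) and (11), each centered sum has $L^2$ norm at most
$$Cn^{1-1/(2d)}\|w_j\|_2\le Cn^{1/2-\delta}.$$
Markov's inequality bounds the failure probability by $Cm^2n^{-\delta}$, which is summable in $j$.

**(iii)** *At most $K_0$ indices $k\in D_j$ satisfy $|f(X_k)|>\ell_j$.* By (2), (5) and (11), the probability that two such indices are at distance at least $K_0$ is at most $\varepsilon_j+Cn^{-1/d+2\delta}$. This is summable. It follows that, over any subset of $D_j$, the sums of $f$, $f^{[N_j]}$ and $g_j+w_j$ differ from one another by at most $K_0f_j^*$.

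**(iv)** *Over every initial segment of every block in $\mathcal B_j$, the sums of $f^{[N_j]}(X_k)$ and of $Y_k$ have norm at most $\sqrt n\,m^{-1/4}$.* By Lemma 8 and Doob's inequality, the failure probability is at most $Cm^{1-p/4}$. This is summable for $p=404$.

Split $(2^j,t]$ into complete blocks and one initial segment of a block. Statements (i)–(iv) give, almost surely for large $j$,
$$\max_{t\in D_j}\Big|\sum_{2^j<k\le t}\big(f(X_k)-Y_k\big)\Big|\le C\big(2^{j/2}\varepsilon_j^{1/400}+f_j^*\big). \tag{24}$$
Since $f\in L^2$, Borel–Cantelli gives $f_j^*=o(2^{j/2})$ almost surely. Summing (24) over $j$ proves Theorem 1. ∎

## 8. The remaining proofs

We use one consequence of the LIL for Brownian motion. If $Z'_k$ are independent centered Gaussian vectors with $\sum_{k\le n}E|Z'_k|^2\le t_n=O(n^2)$, then
$$\sum_{k\le n}Z'_k=O\big(\sqrt{(1+t_n)\log\log n}\big)\quad\text{a.s.} \tag{25}$$

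**Proof of Corollary 2.** Write $Y_k=(\operatorname{Cov}Y_k)^{1/2}Z_k$ with independent standard Gaussian vectors $Z_k$. Choose $W$ with $W(n)=\Sigma^{1/2}\sum_{k\le n}Z_k$. Then (25) applies to $\sum_{k\le n}Y_k-W(n)$ with $t_n=o(n)$. This proves (a).

For (b), let $y_n$ be the normalized polygonal path built from the $Y_k$. By Theorem 1, $\|s_n-y_n\|_\infty\to0$ almost surely, so it suffices to treat $y_n$. Doob's inequality and $t_n=o(n)$ show that $y_n$ converges in law to $W$.

For the almost sure statement we use the argument of [12]. Let $\varphi$ be bounded and Lipschitz. Deleting $Y_1,\dots,Y_k$ changes $y_l$ by $O(\sqrt{k/l})$ in mean, and makes it independent of $y_k$. Hence
$$|\operatorname{Cov}(\varphi(y_k),\varphi(y_l))|\le C\sqrt{k/l}\qquad(k\le l).$$
So $\frac1{\log n}\sum_{k\le n}\varphi(y_k)/k$ has variance $O(1/\log n)$. It converges almost surely to $E\varphi(W)$ along $n=2^{i^2}$, and therefore along all $n$, since $\varphi$ is bounded. Apply this to a countable convergence-determining family of functions $\varphi$. ∎

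**Proof of Theorem 3.** We may assume $\kappa\le1$. Then $\psi(x)\le x^{2+\kappa}$, so $a_j$ and $b_j$ decay exponentially in $j$. The same holds for $\varepsilon_j$ and for the bound in (23). By Borel–Cantelli, $f_j^*=o(2^{j/(2+\kappa)})$ almost surely. Thus (24) gives a power saving in Theorem 1. Since $\|\Sigma_j^{1/2}-\Sigma^{1/2}\|^2\le\|\Sigma_j-\Sigma\|$, estimate (25) gives a power saving for $\sum_{k\le n}Y_k-W(n)$ too. ∎

**Proof of Theorem 4.** Here $\rho\in\ell^{d+1}$. By Corollary 2, the function $f-c_dH_d$ contributes $O(\sqrt{n\log\log n})$. So assume $f=c_dH_d$. Repeat the construction with
$$g_j=f,\qquad\varepsilon_j=1/j,\qquad M_1^I=(j2^j)^{-1/2}S_I(f).$$
Thus $m_j$ is of order $j^{1/100}$.

The integrands now lie in chaos $d-1$. Lemma 7 therefore applies to the four factors directly, without clusters. Only connected multigraphs with all degrees equal to $d$ occur in (16); for $d=1$ there are none. Since $\rho(h)\le C(1+|h|)^{-1/d}$, inequality (2) remains true for $s\le d-\frac14$, and so does (22). In (15) we use $\sum_{|h|\le2n}|h|^{1/4}\rho(h)^d\le Cn^{1/4}$. With the new normalization these bounds give
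$$\big(E\|\Gamma_{IJ}-\mathbf 1_{I=J}V_I\|^2\big)^{1/2}\le C(ij)^{-1/2}2^{-|i-j|/(8d)}.$$
Hence $P(R_j>m_j^{-4})\le Cm_j^{12}j^{-2}$. This is summable, so Theorem 6 applies with the same $\tau_I$ and $\lambda_I$.

Statements (ii) and (iii) are no longer needed. By hypercontractivity, $\|S_N\|_p\le C\sqrt{N\log 2N}$. Dyadic decomposition gives the same bound for $\max_{t\le N}|S_t|$ when $p\ge4$. So (i) and (iv) hold for the untruncated $f$, with $\sqrt{j2^j}$ in place of $\sqrt n$; in (iv) take $p=804$. We obtain
$$S_n-\sum_{k\le n}Y_k=O\big(\sqrt n(\log n)^{1/2-1/400}\big)\quad\text{a.s.},$$
where, for $k\in D_j$,
$$\operatorname{Var}Y_k=N_j^{-1}ES_{N_j}^2+jm_j^{-3}=\sigma^2\log k+O\big((\log k)^{0.97}\big).$$
Rescale the $Y_k$ to be the increments of $\sigma W(k\log k)$, whose variances are $\sigma^2\log k+O(1)$. The resulting error is controlled by (25) with $t_n=Cn(\log n)^{0.97}$, and is smaller than the stated bound. ∎

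**Proof of Proposition 5.** (a) The conclusion of Theorem 1 forces $f(X_k)=o(\sqrt k)$ almost surely. Suppose $f\notin L^2$. Choose sets $A_k\subset\{|f|>\sqrt k\}$ with
$$\gamma(A_k)=\min\big(1/k,\ \gamma(|f|>\sqrt k)\big).$$
By Cauchy condensation, $\sum_k\gamma(A_k)=\infty$. Applying (2) on dyadic intervals gives
$$\sum_{k\le l}\rho(l-k)(kl)^{\delta-1}\le C\sum_kk^{2\delta-1-1/d}<\infty.$$
By (5), the variance of $\sum_{k\le n}\mathbf 1_{A_k}(X_k)$ is therefore at most $C(1+\sum_{k\le n}\gamma(A_k))$. Chebyshev's inequality shows that $X_k\in A_k$ infinitely often almost surely, a contradiction.

(b) The conclusion makes $S_n/\sqrt n$ tight. In a fixed chaos, tightness implies boundedness in $L^2$, by hypercontractivity and the Paley–Zygmund inequality. For even $d$ we have $ES_n^2/n=d!\sum_{|h|<n}(1-|h|/n)\rho(h)^d$, so $\rho\in\ell^d$.

(c) Choose positive $u'_n=o(\sqrt n)$ with $u'_n/(|u_n|+\log n)\to\infty$. Choose $n_i$ so sparse that $x_i=1+\max_{n\le n_i}u'_n$ satisfies $\sum_ix_i^2/n_i\le1$. Take the $X_k$ independent. Let $f(X_0)$ be symmetric, with $|f(X_0)|$ having law $\sum_in_i^{-1}\delta_{x_i}$ plus an atom at $0$. Then (BM) holds with $d=1$, and $\sum_nP(|f(X_n)|>u'_n)=\infty$. So $|f(X_n)|>u'_n$ infinitely often almost surely. An approximation with error $O(u_n)$ would give $f(X_n)=O(|u_n|+|u_{n-1}|+\log n)$. Replacing $u_n$ at the outset by $\max_{k\le n}|u_k|$, which is still $o(\sqrt n)$, we get a contradiction. ∎
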